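\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Mutations of Lusztig cones and closed formulae\\[4pt] for the canonical basis}

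\bigskip
{\bf Abstract}\\[4pt]
\parbox{5.15in}{The canonical basis of a quantized enveloping algebra of finite type has been known explicitly only in types $A_1$, $A_2$, $A_3$ and $B_2$. We determine it in types $A_4$, $A_5$ and $D_4$, writing each element as a sum of monomials in divided powers whose coefficients are products of Gaussian binomial coefficients. In type $A_4$ there are $672$ formulae, one for each cone obtained from a Lusztig cone by mutation. In types $A_5$ and $D_4$ there are infinitely many, with correction terms coming from the imaginary vectors. We prove that infinitely many are needed: the canonical basis can be given by a finite list of such formulae, or by any holonomic formula, if and only if the type is $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.}
\end{center}

\section{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra, let $U^-$ be the negative part of its quantized enveloping algebra over $\Q(v)$, and let $\B$ be the canonical basis of Lusztig \cite{L1} and Kashiwara \cite{Ka}. Fix a reduced expression $\bi=(i_1,\ldots,i_N)$ for the longest element $w_0$ of the Weyl group. The monomials
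$$F^{(a)}=F_{i_1}^{(a_1)}F_{i_2}^{(a_2)}\cdots F_{i_N}^{(a_N)},\qquad a\in\N^N,$$
in divided powers of the generators span $U^-$, and one would like to write the elements of $\B$ in terms of them.

This was done by Lusztig in types $A_1,A_2$ and by Xi \cite{X1,X2} in types $A_3,B_2$. In each case the answer is a finite list of formulae, each valid on a polyhedral cone of parameters. Type $A_4$ has been studied at length. Marsh \cite{M} proved that $F^{(a)}$ lies in $\B$ when $a$ is in the cone $C_\bi$ introduced by Lusztig \cite{L2}. Carter and Marsh \cite{CM} found the $144$ regions of linearity of Lusztig's piecewise-linear function, and showed that these monomials account for the $62$ simplicial ones. Further families of elements, involving one or two summation indices, were found in \cite{HY,LH}, but the list has remained incomplete. In types $A_5$ and $D_4$ the dual basis contains Leclerc's imaginary vectors \cite{Le}, and a monomial from $C_\bi$ need not lie in $\B$. Particular elements in these types are computed in \cite{Ba,Ro}, and \cite{Ro} summarizes the present position.

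In this paper we determine the whole of $\B$ in types $A_4$, $A_5$ and $D_4$, and we decide in which types a finite list of formulae can exist.

The inequalities defining $C_\bi$ have the form $\ip{\gamma_k}{a}\geq0$ for a skew-symmetric form on $\Z^N$. Mutating the vectors $\gamma_k$ along a sequence $\sigma$ gives a new cone $C_\sigma$, together with vectors $\beta_1,\ldots,\beta_s$ and signs $\varepsilon_1,\ldots,\varepsilon_s$. We put
\begin{equation}\label{theta}
\Theta_\sigma(a)=\sum_{r\in\N^s}\ \prod_{p=1}^s
\qb{\varepsilon_p\ip{\beta_p}{a-\sum_{q>p}r_q\beta_q}}{r_p}\,
F^{(a-r_1\beta_1-\cdots-r_s\beta_s)}.
\end{equation}
Let $b_a$ be the element of $\B$ with string parameter $a$. In type $A_4$ there are $672$ cones, they cover all the parameters, and we show (Theorem \ref{A4}) that
$$b_a=\Theta_\sigma(a)\qquad\text{for }a\in C_\sigma .$$

In types $A_5$ and $D_4$ the cones $C_\sigma$ are infinite in number and accumulate on certain cones of codimension one, each lying in a hyperplane $\ip{\delta}{a}=0$. The sum (\ref{theta}) extends to these limiting cones and gives an element $\Theta(a)$ for every $a$. We show (Theorem \ref{tame}) that
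$$b_a=\Theta(a)-\sum_{\delta\in\Delta(a)}\Theta(a-\delta),$$
where $\Delta(a)$ is the set of vectors $\delta$ belonging to the limiting cones through $a$.

Here the number of summation indices is unbounded, and this cannot be avoided. We prove (Theorem \ref{nogo}) that outside types $A_1,A_2,A_3,A_4,B_2$ the transition matrix between $\B$ and a PBW basis is not a holonomic function of its indices, even at $v=1$. This excludes every finite list of $q$-hypergeometric multiple sums valid on polyhedral regions, however the regions and the monomials are chosen. Thus type $A_4$ completes the list of types in which $\B$ has a description of the kind found by Lusztig and Xi. We give no formula for $\B$ in types other than those mentioned.

The proofs use the cluster structure on the dual basis, established in \cite{KKKO,Q1}, and the theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. From \cite{GHKK} we take the idea of reading off a coefficient in a chart close to the exponent concerned. The connection between Lusztig cones and multiplicative parts of the dual basis is due to Caldero, Marsh and Morier-Genoud \cite{CMM}. The tubular nature of types $A_5$ and $D_4$ was discovered by Geiss, Leclerc and Schr\"oer \cite{GLS1,GLS2}. The Chebyshev polynomials used in \S5 are familiar from the Kronecker quiver \cite{SZ,La,BZ3}; see \cite{QS} for cluster algebras from surfaces.

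\section{Parametrizations of the canonical basis}

We write $\phi_\bi:\B\to\N^N$ for Lusztig's parametrization, defined by the PBW basis attached to $\bi$, and $\psi_\bi:\B\to Y_\bi$ for Kashiwara's parametrization by the string cone $Y_\bi\subseteq\N^N$. The maps $S_\bi^\bj=\phi_\bj\psi_\bi^{-1}$ and $R_\bj^{\bj'}=\phi_{\bj'}\phi_\bj^{-1}$ and their inverses are piecewise linear with integer coefficients \cite{BZ1}. We put $b_a=\psi_\bi^{-1}(a)$ for $a\in Y_\bi$ and $b_a=0$ for all other $a\in\Z^N$. Likewise $F^{(a)}=0$ if $a$ has a negative coordinate. The standard basis of $\Z^N$ is $e_1,\ldots,e_N$, and $[x]_+=\max(x,0)$.

\medskip\noindent{\bf Lusztig's parametrization and the dual basis}

At $v=1$ the graded dual of $U^-$ is the ring $\Q[z_1,\ldots,z_N]$ of functions on a maximal unipotent group, and the dual PBW basis consists of the monomials $z^d$. Let $p_c$ be the element of the dual canonical basis in this ring corresponding to $\phi_\bi^{-1}(c)$. The following is a form of the usual triangularity property.

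\begin{lemma}\label{nu}
There is a linear form $\nu$ on $\Z^N$, with positive integer coefficients, such that each $p_c-z^c$ is a linear combination of monomials $z^d$ with $\nu(d)<\nu(c)$.
\end{lemma}

\pf Take $\nu(e_k)=M^{N-k}$, where $M$ exceeds twice the height of every root. By the Levendorskii--Soibelman relations, the $j$th and $k$th dual root vectors ($j<k$) commute up to a power of $v$, modulo PBW monomials in the root vectors strictly between them. Such a monomial has fewer than $M$ factors, so its $\nu$-degree is less than $\nu(e_j)$. Hence reversing the factors of a dual PBW monomial gives a multiple of that monomial plus terms of smaller $\nu$-degree. The dual canonical basis is obtained from the dual PBW basis by Lusztig's recursion, applied to a twisted anti-involution fixing the dual root vectors \cite[\S4]{Ki}. We have shown that this involution is triangular for $\nu$, so the resulting basis is triangular too.~$\Box$

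\medskip\noindent{\bf Kashiwara's parametrization and the dual basis}

From here to the end of \S5 we assume that $\mathfrak g$ is simply laced, with Cartan matrix $(c_{ij})$. Define
$$\ip{a}{a'}=\tfrac12\sum_{p<q}c_{i_pi_q}(a_pa'_q-a_qa'_p)\qquad(a,a'\in\R^N).$$
Let $\mathcal T$ be the quantum torus over $\Z[v^{\pm1/2}]$ with basis $t^a$, $a\in\Z^N$, and product $t^at^{a'}=v^{\ip{a}{a'}}t^{a+a'}$. For $b\in\B$ put
$$P_b=\sum_{a\in\N^N}[F^{(a)}:b]\,t^a,$$
where $[x:b]$ is the coefficient of $b$ in $x$.

Let $J$ be the set of positions $k$ such that the letter $i_k$ occurs again later in $\bi$, and let $k^+$ be its next occurrence. For $k\in J$ put $\gamma_k=e_{k^+}-e_k$. Let $\Gamma$ be the lattice spanned by the $\gamma_k$, and $\Gamma^+$ the monoid which they generate. Then
\begin{equation}\label{ell}
\ip{\gamma_k}{a}=\Big(\sum_p a_p\Big)-a_k-a_{k^+},
\end{equation}
where $p$ runs over the positions between $k$ and $k^+$ with $c_{i_pi_k}=-1$. The Lusztig cone $C_\bi$ is therefore the set of $a\in\N^N$ with $\ip{\gamma_k}{a}\geq0$ for all $k\in J$.

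For $1\leq j\leq N$ let $u_j=-(d_1,\ldots,d_j,0,\ldots,0)$, where $d_p$ is the value of the weight $s_{i_{p+1}}\cdots s_{i_j}\varpi_{i_j}$ on the simple coroot with index $i_p$. The $u_j$ form a basis of $\Z^N$. Expanding the reflections shows that $\ip{\gamma_k}{u_j}$ is $1$ if $j=k$ and $0$ otherwise. Write $\gamma_k=\sum_jb_{jk}u_j$, so that $b_{jk}=\ip{\gamma_j}{\gamma_k}$ for $j\in J$. Up to an overall sign, $(b_{jk})$ is the usual exchange matrix of $\bi$ \cite{BFZ}. With the variables $X_j=t^{u_j}$ it forms a quantum seed \cite{BZ2}, whose mutable indices are the elements of $J$. Frozen variables are inverted until \S6.

The next theorem collects known results. The bar involution of $\mathcal T$ inverts $v^{1/2}$ and fixes each $t^a$.

\begin{theorem}\label{input}
The quantum cluster algebra of this seed has a common triangular basis, in the sense of \cite{Q1}, consisting of bar-invariant elements
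$$L_a\in t^a+\sum_{0\neq\gamma\in\Gamma^+}\Z[v^{\pm1}]\,t^{a+\gamma},\qquad a\in\Z^N.$$
It contains all quantum cluster monomials. The Laurent expansion of $L_a$ in any seed has coefficients in $\N[v^{\pm1}]$. For $a\in Y_\bi$ we have $P_{b_a}=L_a$.
\end{theorem}

\pf Feigin's homomorphism $\Phi$ embeds the quantum unipotent cell of $w_0$ in $\mathcal T$. It takes the element dual to $b$ to $P_b$, up to a power of $v$. By Qin's theorem \cite{Q1}, the localized and rescaled dual canonical basis is the common triangular basis for the seed of quantum minors $D_1,\ldots,D_N$ attached to $\bi$. The overall sign of the exchange matrix is immaterial for this \cite{QY}. Positivity in every seed follows from the monoidal categorification of \cite{KKKO}; see \cite{KK}.

The twist automorphism $\eta$ permutes the localized dual canonical basis \cite[Theorem 6.1]{KO}. By the quantum Chamber Ansatz \cite{O}, $\Phi\eta^{-1}(D_j)$ is a power of $v$ times $t^{u_j}$. The image of each basis element under $\Phi$ is bar-invariant up to a power of $v$. Applied to the one-step mutations of the $D_j$, this shows that the powers of $v$ in the Chamber Ansatz only rescale each basis element as a whole. Hence each $P_b$ is a power of $v$ times some $L_a$. Finally, the lexicographically greatest exponent in $P_b$ is $\psi_\bi(b)$, and it has coefficient $1$ \cite[Proposition 10.3]{Li}. As the $\gamma_k$ are lexicographically negative, $P_b=L_{\psi_\bi(b)}$.~$\Box$

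\section{The Lusztig cone and its mutations}

To each finite sequence $\sigma$ of elements of $J$ we attach a basis $(\gamma_k^\sigma)_{k\in J}$ of $\Gamma$, starting from $(\gamma_k)$ for the empty sequence. These are the $c$-vectors of the seed reached by mutating along $\sigma$, so each lies in $\Gamma^+$ or in $-\Gamma^+$ \cite{GHKK}. Suppose that $\sigma'$ is $\sigma$ followed by $k$. Choose the sign $\varepsilon$ so that $\beta=\varepsilon\gamma_k^\sigma$ lies in $\Gamma^+$. Then
\begin{equation}\label{mut}
\gamma_k^{\sigma'}=-\gamma_k^\sigma,\qquad
\gamma_j^{\sigma'}=\gamma_j^\sigma+[\ip{\beta}{\gamma_j^\sigma}]_+\gamma_k^\sigma\quad(j\neq k).
\end{equation}
A sequence $\sigma$ of length $s$ thus determines pairs $(\beta_1,\varepsilon_1),\ldots,(\beta_s,\varepsilon_s)$, one for each step. We define
$$C_\sigma=\{a\in\R^N:\ip{\gamma_k^\sigma}{a}\geq0\text{ for all }k\in J\},$$
and for $a\in\Z^N$ we define $\Theta_\sigma(a)$ by (\ref{theta}). There
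$$\qb{n}{r}=\prod_{j=1}^r\frac{v^{n+1-j}-v^{-n-1+j}}{v^j-v^{-j}}\qquad(n\in\Z,\ r\in\N).$$
The sum is finite, because $a-\gamma\in\N^N$ for only finitely many $\gamma\in\Gamma^+$.

To interpret this sum we use the description of mutation by quantum dilogarithms \cite{FG}. Complete $\mathcal T$ by allowing series supported on finitely many translates of $\Gamma^+$. For $0\neq\beta\in\Gamma^+$, conjugation by $\prod_{j\geq0}(1+v^{2j+1}t^\beta)^{-1}$ is an automorphism $W_\beta$ of the completion. By the $q$-binomial theorem,
\begin{equation}\label{W}
W_\beta^{\pm1}(t^a)=\sum_{r\geq0}\qb{\pm\ip{\beta}{a}}{r}t^{a+r\beta}.
\end{equation}
Put $W_\sigma=W_{\beta_s}^{\varepsilon_s}\cdots W_{\beta_1}^{\varepsilon_1}$, and let $X_j^\sigma$ and $(b_{jk}^\sigma)$ be the variables and the matrix of the seed reached by $\sigma$.

\begin{lemma}\label{chart}
(a) There is a basis $(u_j^\sigma)$ of $\Z^N$ such that $W_\sigma(X_j^\sigma)=t^{u_j^\sigma}$ and $\gamma_k^\sigma=\sum_jb_{jk}^\sigma u_j^\sigma$. The number $\ip{\gamma_k^\sigma}{u_j^\sigma}$ is $1$ if $j=k$ and $0$ otherwise.

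(b) For $b\in\B$ and $a\in\Z^N$, the coefficient $[\Theta_\sigma(a):b]$ is the coefficient of $t^a$ in $W_\sigma(P_b)$.
\end{lemma}

\pf (a) We use induction on the length. Let $\sigma',k,\varepsilon,\beta$ be as in (\ref{mut}). Keep $u_j^\sigma$ for $j\neq k$, and replace $u_k^\sigma$ by
\begin{equation}\label{gmut}
u'=-u_k^\sigma+\sum_j[-\varepsilon b_{jk}^\sigma]_+u_j^\sigma .
\end{equation}
The quantum exchange relation gives $W_\sigma(X_k^{\sigma'})=t^{u'}+t^{u'+\beta}$. This equals $W_\beta^{-\varepsilon}(t^{u'})$, since $\ip{\beta}{u'}=-\varepsilon$. Also $W_\beta$ fixes $t^{u_j^\sigma}$ for $j\neq k$. This proves the first assertion for $\sigma'$. For $j\in J$ we have $-\varepsilon b_{jk}^\sigma=\ip{\beta}{\gamma_j^\sigma}$, and the other assertions follow by substituting (\ref{mut}) and (\ref{gmut}) and using the rule for matrix mutation.

(b) Apply (\ref{W}) $s$ times and use $\ip{\beta_p}{\beta_p}=0$. We find that the coefficient of $t^a$ in $W_\sigma(t^{a'})$ is the total coefficient with which $F^{(a')}$ appears in (\ref{theta}). Now multiply by $[F^{(a')}:b]$ and sum over $a'$.~$\Box$

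\medskip
Thus $W_\sigma(f)$ is the Laurent expansion of $f$ in the seed $\sigma$. If $a\in C_\sigma\cap\Z^N$, then $L_a$ is the cluster monomial $W_\sigma^{-1}(t^a)$.

We now recall what we need about theta functions, at $v=1$, from \cite{GHKK}. Our seed has full rank and admits a green-to-red sequence \cite{Q1}. Hence the theta functions $\theta_a$, $a\in\Z^N$, form a basis of the upper cluster algebra. The cones $C_\sigma$ are chambers of the scattering diagram and form a fan. The wall between $C_\sigma$ and $C_{\sigma'}$ carries the function $1+t^\beta$. For $a\in C_\sigma$, the function $\theta_a$ is the cluster monomial $L_a|_{v=1}$.

For any $a'$ and any general point $Q\in C_\sigma$, the expansion $W_\sigma(\theta_{a'})$ is the sum of the final monomials of the broken lines with initial exponent $a'$ and endpoint $Q$. A segment of a broken line with exponent $a$ travels in the direction $-a$. A bend at a wall with function $1+t^\beta$ adds a positive multiple of $\beta$ to the exponent, and every bend adds an element of $\Gamma^+$.

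Define numbers $m(a',a)$ by
$$L_{a'}|_{v=1}=\sum_a m(a',a)\,\theta_a .$$

\begin{prop}\label{coef}
Let $a\in C_\sigma\cap\Z^N$ and $a'\in Y_\bi$. Then $[\Theta_\sigma(a):b_{a'}]$ is a bar-invariant element of $\N[v^{\pm1}]$ whose value at $v=1$ is $m(a',a)$. In particular, it equals $m(a',a)$ if this number is $0$ or $1$.
\end{prop}

\pf By Lemma \ref{chart} and Theorem \ref{input}, it is a coefficient in the Laurent expansion of $L_{a'}$ in the seed $\sigma$. So it is positive and bar-invariant.

It remains to show that the coefficient of $t^a$ in $W_\sigma(\theta_c)$ is $1$ for $c=a$ and $0$ otherwise. After multiplying by a frozen variable we may assume $a\neq0$. Consider a broken line with final exponent $a$ ending at a general point $Q\in C_\sigma$. Traced backwards, its last segment runs along the ray $Q+\R_{\geq0}a$. This ray stays in the interior of $C_\sigma$ and meets no wall. So the line is straight, $c=a$, and the coefficient is $1$.~$\Box$

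\section{The canonical basis in type $A_4$}

\begin{theorem}\label{A4}
Let $\mathfrak g$ have type $A_1$, $A_2$, $A_3$ or $A_4$, and let $\bi$ be any reduced expression for $w_0$. There are $1$, $2$, $14$ or $672$ distinct cones $C_\sigma$ respectively, they cover $\R^N$, and
$$b_a=\Theta_\sigma(a)\qquad\text{for all }a\in C_\sigma\cap\Z^N.$$
In type $A_4$ every cone is obtained from a sequence $\sigma$ of length at most $10$.
\end{theorem}

\pf In type $A_1$ the set $J$ is empty. In the other cases the cluster type is $A_1$, $A_3$ or $D_6$ \cite[Proposition 2.26]{BFZ}, with $2$, $14$ or $672$ clusters. The fan of cones $C_\sigma$ is finite, and each facet of a maximal cone is shared with another, so the fan is complete. Thus every $L_{a'}$ is a cluster monomial, and $L_{a'}|_{v=1}=\theta_{a'}$. By Proposition \ref{coef}, $[\Theta_\sigma(a):b_{a'}]$ is $1$ for $a'=a$ and $0$ otherwise. This proves the formula. The last assertion holds because the exchange graph of type $D_6$ has diameter $10$ \cite{CP}.~$\Box$

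\medskip
The empty sequence gives the monomials of \cite{L2,M}. The relationship with the regions of linearity in \cite{CM} is as follows.

\begin{cor}
In type $A_4$ the map $S_\bi^\bj$ is linear on each set $C_\sigma\cap Y_\bi$, for every $\bj$. The images of these $672$ sets subdivide the $144$ regions of linearity of Lusztig's function $R_\bj^{\bj'}$.
\end{cor}

\pf For $a\in C_\sigma\cap Y_\bi$, the element dual to $b_a$ is a monomial in the $X_j^\sigma$ whose exponents are linear in $a$. At $v=1$ each $X_j^\sigma$ is a quotient of two elements of the dual basis. Compare the terms of highest $\nu$-degree, using Lemma \ref{nu} for the expression $\bj$. This shows that $\phi_\bj(b_a)$ is linear in $a$. The same holds for $\bj'$, so $R_\bj^{\bj'}=S_\bi^{\bj'}(S_\bi^\bj)^{-1}$ is linear on the image.~$\Box$

\medskip\noindent{\bf Example.}
Take $\bi=(1,3,2,4,1,3,2,4,1,3)$ and write $\ell_k=\ip{\gamma_k}{a}$. By (\ref{ell}),
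$$\begin{array}{lll}
\ell_1=a_3-a_1-a_5,&\ell_2=a_3+a_4-a_2-a_6,&\ell_3=a_5+a_6-a_3-a_7,\\
\ell_4=a_6-a_4-a_8,&\ell_5=a_7-a_5-a_9,&\ell_6=a_7+a_8-a_6-a_{10}.
\end{array}$$
For $\sigma=(3,2)$ we find $\beta_1=\gamma_3$ and $\beta_2=\gamma_2+\gamma_3$, both with sign $+$. The cone $C_\sigma$ is given by
$$\ell_1+\ell_3\geq0,\qquad \ell_2+\ell_3\leq0,\qquad \ell_2,\ell_4,\ell_5,\ell_6\geq0 .$$
On this cone
\begin{multline*}
b_a=\sum_{r,s\geq0}\qb{\ell_3-s}{r}\qb{\ell_2+\ell_3}{s}
F_1^{(a_1)}F_3^{(a_2+s)}F_2^{(a_3+r+s)}F_4^{(a_4)}F_1^{(a_5)}\\
\times F_3^{(a_6-s)}F_2^{(a_7-r-s)}F_4^{(a_8)}F_1^{(a_9)}F_3^{(a_{10})}.
\end{multline*}
For instance, $a=(0,1,2,0,1,1,1,0,0,0)$ gives
$$b_a=F_3F_2^{(2)}F_1F_3F_2-F_3F_2^{(3)}F_1F_3-F_3^{(2)}F_2^{(3)}F_1 .$$
The Serre relations reduce this to $F_2F_3^{(2)}F_1F_2^{(2)}$, which is one of Lusztig's tight monomials.

\section{The canonical basis in types $A_5$ and $D_4$}

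We first describe the limiting cones. Let $\sigma$ be a sequence and let $p,q\in J$. Put $\beta=\gamma_p^\sigma$ and $\delta=\gamma_p^\sigma+\gamma_q^\sigma$. We call $\kappa=(\sigma,p,q)$ a {\em Kronecker triple} if $\beta,\delta\in\Gamma^+$ and
$$\ip{\gamma_p^\sigma}{\gamma_q^\sigma}=2,\qquad
\ip{\beta}{\gamma_j^\sigma}\leq0,\qquad \ip{\delta}{\gamma_j^\sigma}=0\qquad(j\neq p,q).$$
We then write $\delta_\kappa=\delta$, and define
$$D_\kappa=\{a\in\Z^N:\ip{\delta}{a}=0,\ \ip{\gamma_j^\sigma}{a}\geq0\text{ for all }j\neq p\},\qquad n(a)=\ip{\gamma_q^\sigma}{a}.$$
Subtracting $\delta$ from $a$ increases $n(a)$ by $2$, and leaves $\ip{\delta}{a}$ and the numbers $\ip{\gamma_j^\sigma}{a}$, $j\neq p,q$, unchanged. The points of $D_\kappa$ with $n(a)=0$ lie in $C_\sigma$.

Let $\sigma_s$ be $\sigma$ followed by the first $s$ terms of $p,q,p,q,\ldots$. By (\ref{mut}), the vectors attached to $\sigma_s$ are
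$$\beta+s\delta,\qquad -\beta-(s-1)\delta,\qquad \gamma_j^\sigma\quad(j\neq p,q).$$
The step from $\sigma_s$ to $\sigma_{s+1}$ has vector $\beta+s\delta$ and sign $+$. For fixed $a$, only finitely many of these steps can have a nonzero summation index in (\ref{theta}). So $\Theta_{\sigma_s}(a)$ is independent of $s$ for large $s$. We denote this element by $\Theta_\kappa(a)$.

\begin{lemma}\label{limit}
The conclusion of Proposition \ref{coef} holds for $\Theta_\kappa(a)$ when $a\in D_\kappa$.
\end{lemma}

\pf Let $Q$ be a general point of $C_{\sigma_s}$. Along the ray $Q+\R_{\geq0}a$ the function $\ip{\delta}{\cdot}$ is constant and positive. The functions $\ip{\gamma_j^\sigma}{\cdot}$, $j\neq p,q$, stay positive, and $\ip{\beta}{\cdot}$ does not increase. So the ray stays in the union of the cones $C_{\sigma_r}$, $r\geq s$. The only walls which it can meet have functions $1+t^{\beta+r\delta}$ with $r\geq s$.

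A broken line with initial exponent $c$ and final exponent $a$ can bend at such a wall only if $a-c-\beta-r\delta\in\Gamma^+$. For given $c$, this is impossible when $s$ is large. Only finitely many $\theta_c$ occur in $L_{a'}|_{v=1}$, so the proof of Proposition \ref{coef} applies for large $s$.~$\Box$

\begin{prop}\label{cheb}
For $a\in D_\kappa$ we have
$$L_a|_{v=1}=\sum_{0\leq i\leq n(a)/2}\theta_{a+i\delta}.$$
\end{prop}

\pf We work at $v=1$ and put $y_j=t^{\gamma_j^\sigma}$. Let $(f_c)$ be either of the families $(L_c)$ and $(\theta_c)$. We use two results of Qin.

First, both families are compatibly pointed in all seeds. By \cite[\S3.4, Proposition 3.4.8]{Q2} it follows that $W_\sigma(f_c)=t^{g(c)}H_c$, where $H_c$ is a polynomial in the $y_j$ with constant term $1$. Moreover $g(c)$, and the degree of $H_c$ in each $y_j$, are given by continuous, positively homogeneous, piecewise-linear functions of $c$.

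Secondly, suppose that we set $y_j=0$ for all $j$ in a subset of $J$. Then $t^{g(c)}H_c$ becomes the triangular basis element, respectively the theta function, of degree $g(c)$ for the seed in which those indices are frozen \cite{Q3,Q4}.

If $c\in C_{\sigma_s}\cap\Z^N$, then
$$W_\sigma(f_c)=W_\beta^{-1}W_{\beta+\delta}^{-1}\cdots W_{\beta+(s-1)\delta}^{-1}(t^c).$$
So $g(c)=c$, and $H_c$ has degree $0$ in $y_j$ for $j\neq p,q$. For every $\epsilon>0$ the point $a+\epsilon u_p^\sigma$ lies in one of the cones $C_{\sigma_s}$. By continuity, $g(a)=a$ and $H_a$ involves only $y_p$ and $y_q$.

Hence $H_a$ can be computed in the seed in which only $p$ and $q$ are mutable. Its quiver is the Kronecker quiver, and the degree has coordinates $(-n,n)$ at $(p,q)$, where $n=n(a)$. This lies on the imaginary ray, where both bases are known. Define $\lambda_1,\lambda_2$ by
$$\lambda_1+\lambda_2=1+y_p+y_py_q,\qquad\lambda_1\lambda_2=y_py_q=t^\delta.$$
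For the triangular basis, $H_a$ is the Chebyshev polynomial $U_n=\sum_{i=0}^n\lambda_1^{n-i}\lambda_2^i$ of the second kind \cite{La,BZ3,Q1}. For the theta functions it is $T_n=\lambda_1^n+\lambda_2^n$ if $n>0$, and $T_0=1$ if $n=0$ \cite{SZ,Ch}.

Now $U_n=\sum_{0\leq i\leq n/2}t^{i\delta}T_{n-2i}$. For $0\leq i\leq n/2$ the point $a+i\delta$ lies in $D_\kappa$ and has $n(a+i\delta)=n-2i$. The result follows.~$\Box$

\begin{prop}\label{cover}
In types $A_5$ and $D_4$, every $a\in\Z^N$ lies in a cone $C_\sigma$ or in a cone $D_\kappa$.
\end{prop}

\pf The question depends only on $\bar a=(\ip{\gamma_k}{a})_{k\in J}\in\Z^J$. The matrix $(\ip{\gamma_k}{\gamma_j})$ belongs to the finite mutation class $E_8^{(1,1)}$ in type $A_5$, and to $E_6^{(1,1)}$ in type $D_4$ \cite{GLS1,GLS2}. Let $\mathbb X$ be the complex weighted projective line of tubular type $(2,3,6)$ or $(3,3,3)$ respectively, and let $\CC$ be its cluster category.

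We use the following facts from \cite{BKL,BG}. The indecomposable objects of $\CC$ are the indecomposable coherent sheaves, and
$$\Hom_\CC(A,B)=\Hom(A,B)\oplus\Ext^1(A,\tau^{-1}B),\qquad
\Ext^1_\CC(A,B)=\Ext^1(A,B)\oplus\Ext^1(B,A)^*.$$
The cluster-tilting objects are the tilting sheaves. Any two are connected by mutations, and their quivers form the above mutation class.

Choose a cluster-tilting object $T=\bigoplus_{k\in J}T_k$ whose quiver has $[\ip{\gamma_k}{\gamma_j}]_+$ irreducible maps $T_k\to T_j$. Let $\ind$ denote the index with respect to $T$. The summands of the object reached from $T$ by $\sigma$ have indices $\bar u_j^\sigma$, $j\in J$ \cite{DK}.

\smallskip\noindent(a) We apply the canonical decomposition of general presentations \cite{DF,Pl}. It shows that $\bar a=\ind\bigoplus_iY_i$, where the $Y_i$ are indecomposable and $\Ext^1_\CC(Y_i,Y_j)=0$ for $i\neq j$. Each $Y_i$ is the cone of a general morphism between two objects of $\operatorname{add}T$. The object $Y_i$ determines the orbit of this morphism under the automorphism groups of the two objects, and $Y_i$ is rigid exactly when the orbit is open.

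Every indecomposable sheaf lies in a tube, and only countably many lie in tubes of rank greater than one. Since $\mathbb C$ is uncountable, we can choose the morphisms so that each $Y_i$ is rigid or lies in a homogeneous tube. If all $Y_i$ are rigid, they are summands of one cluster-tilting object, and $a$ lies in the corresponding cone $C_\sigma$.

\smallskip\noindent(b) Suppose that some $Y_i$ is homogeneous. Autoequivalences of the derived category act transitively on slopes \cite{LM} and induce autoequivalences of $\CC$. Applying one of them to $T$ and to all the $Y_j$, we may assume that $Y_i$ is a torsion sheaf at an ordinary point. Then $\Ext^1(Y_i,V)\neq0$ for every nonzero vector bundle $V$. So $\bigoplus Y_j=Z\oplus Y$, where $Z$ is a rigid torsion sheaf and $Y$ is supported at ordinary points.

Choose a maximal rigid torsion sheaf $\widetilde Z$ with $Z\in\operatorname{add}\widetilde Z$. It has $|J|-2$ non-isomorphic indecomposable summands, and its right perpendicular category is equivalent to $\operatorname{coh}\mathbb P^1$ \cite{GeL}. Let $V_s$, $s\in\Z$, be the line bundles in this category. Then $\widetilde Z\oplus V_s\oplus V_{s+1}$ is a tilting sheaf. For each simple sheaf $S$ at an ordinary point there are exact sequences
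$$0\to V_s\to V_{s+1}\to S\to0 .$$

\smallskip\noindent(c) The index is additive on an exact sequence $0\to A\to B\to C\to0$ if the map $\Hom_\CC(T,B)\to\Hom_\CC(T,C)$ is onto \cite[Proposition 2.2]{Pa}. Let $T'$ be the sum of the vector bundle summands of $T$. If $C$ is supported at ordinary points, then $\Hom_\CC(T,C)=\Hom(T',C)$. In that case it is enough to have $\Ext^1(T',A)=0$, which holds when $A$ is torsion and when $A=V_s$ with $s$ large.

After renumbering the $V_s$, we conclude that $h=\ind V_{s+1}-\ind V_s$ is the same for all $s\geq0$. It is the index of every simple sheaf at an ordinary point, and $\ind Y=nh$, where $n$ is the length of $Y$.

\smallskip\noindent(d) Choose $\sigma$ reaching $\widetilde Z\oplus V_0\oplus V_1$, with $V_0,V_1$ in positions $p,q$. Mutation at $p$ replaces $V_0$ by $V_2$, whose index is $2\bar u_q^\sigma-\bar u_p^\sigma$. Let $\varepsilon$ be the sign of $\gamma_p^\sigma$. Comparison with (\ref{gmut}) gives
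$$\varepsilon\ip{\gamma_p^\sigma}{\gamma_q^\sigma}=2,\qquad
\varepsilon\ip{\gamma_p^\sigma}{\gamma_j^\sigma}\leq0\quad(j\neq p,q).$$
Since $\Hom(\widetilde Z,V_1)=0$, the nonzero maps of sheaves $V_0\to V_1$ are irreducible. So $\ip{\gamma_p^\sigma}{\gamma_q^\sigma}>0$ and $\varepsilon=+$.

The same argument applies to each later mutation, replacing $V_s$ by $V_{s+2}$. By (\ref{mut}), the vector at which we mutate is $\beta+s\delta$, where $\beta=\gamma_p^\sigma$ and $\delta=\gamma_p^\sigma+\gamma_q^\sigma$, and the vectors $\gamma_j^\sigma$, $j\neq p,q$, do not change. As $\beta+s\delta\in\Gamma^+$ for all $s\geq0$, we have $\delta\in\Gamma^+$. The numbers $\ip{\beta+s\delta}{\gamma_j^\sigma}$ are bounded because the mutation class is finite, so $\ip{\delta}{\gamma_j^\sigma}=0$.

Thus $\kappa=(\sigma,p,q)$ is a Kronecker triple. Finally $\bar a=\ind Z+n(\bar u_q^\sigma-\bar u_p^\sigma)$, which shows that $a\in D_\kappa$.~$\Box$

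\medskip
For $a\in\Z^N$ we put $\Theta(a)=\Theta_\sigma(a)$ if $a\in C_\sigma$, and $\Theta(a)=\Theta_\kappa(a)$ if $a\in D_\kappa$. We also put
$$\Delta(a)=\{\delta_\kappa:a\in D_\kappa\}.$$

\begin{theorem}\label{tame}
Let $\mathfrak g$ have type $A_5$ or $D_4$, and let $\bi$ be any reduced expression for $w_0$. For every $a\in\Z^N$ the element $\Theta(a)$ is independent of the cone chosen, and
\begin{equation}\label{up}
\Theta(a)=b_a+\sum_{\delta\in\Delta(a)}\ \sum_{i\geq1}b_{a-i\delta}.
\end{equation}
The canonical basis is given by
\begin{equation}\label{down}
b_a=\Theta(a)-\sum_{\delta\in\Delta(a)}\Theta(a-\delta).
\end{equation}
Only finitely many terms in these sums are nonzero.
\end{theorem}

\pf Call $a'$ imaginary if it lies in some $D_\kappa$ with $n(a')\geq1$. Proposition \ref{cheb} then gives
$$L_{2a'}|_{v=1}-\theta_{2a'}=\sum_{i=1}^{n(a')}\theta_{2a'+i\delta_\kappa}.$$
So $a'$ lies in no cone $C_\sigma$, and both $\delta_\kappa$ and $n(a')$ are determined by $a'$. In particular $\Delta(a')=\{\delta_\kappa\}$.

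By Propositions \ref{cheb} and \ref{cover}, each $m(a',a)$ is $0$ or $1$. It is $1$ exactly when $a'=a$, or when $a'\in D_\kappa$ and $a=a'+i\delta_\kappa$ for some $\kappa$ and some $i$ with $1\leq i\leq n(a')/2$. The second condition is equivalent to saying that $a\in D_\kappa$ and $a'=a-i\delta_\kappa$ with $i\geq1$. Such a point $a'$ is imaginary, so it determines the pair $(\delta_\kappa,i)$. Proposition \ref{coef} and Lemma \ref{limit} now give (\ref{up}), whichever cone is used.

For $\delta\in\Delta(a)$ the point $a-\delta$ is imaginary, with $\Delta(a-\delta)=\{\delta\}$. So (\ref{up}) gives $\Theta(a-\delta)=\sum_{i\geq1}b_{a-i\delta}$, and (\ref{down}) follows by subtraction. The sums are finite because $(a-\Gamma^+)\cap\N^N$ is finite.~$\Box$

\medskip
The data in (\ref{down}) can be found using only the rule (\ref{mut}). By Proposition \ref{cover}, running through the sequences $\sigma$ locates any given point in finitely many steps. Only finitely many $\delta\in\Gamma^+$ can contribute. Such a $\delta$ lies in $\Delta(a)$ exactly when $a-\delta$ is imaginary, with $\delta_\kappa=\delta$ and $n(a-\delta)\geq2$.

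\medskip\noindent{\bf Example.}
Take type $D_4$, with central node $2$, and $\bi=(2,1,3,4,2,1,3,4,2,1,3,4)$. The sequence $\sigma=(2,3,4)$ has $\beta_1,\beta_2,\beta_3=\gamma_2,\gamma_3,\gamma_4$. It produces the vectors
$$\gamma_1+\gamma_2+\gamma_3+\gamma_4,\qquad\gamma_5,\qquad-\gamma_j,\qquad\gamma_j+\gamma_{j+4}\qquad(j=2,3,4).$$
Then $\kappa=(\sigma,5,1)$ is a Kronecker triple, with
$$\delta=\gamma_1+\cdots+\gamma_5=(-1,-1,-1,-1,0,1,1,1,1,0,0,0).$$
The point $a=(1,1,1,1,2,1,1,1,1,0,0,0)$ lies both in $C_\bi$ and in $D_\kappa$. By (\ref{up}), the monomial $F^{(a)}$ contains $b_{a-\delta}=F_2^{(2)}F_1^{(2)}F_3^{(2)}F_4^{(2)}F_2^{(2)}$, so it is not tight. This agrees with \cite{Ba,Ro}.

The point $a=(2,2,2,2,3,1,1,1,1,0,0,0)$ lies in $D_\kappa$ with $n(a)=1$. For this imaginary point, (\ref{down}) reads
\begin{align*}
b_a={}&F_2^{(2)}F_1^{(2)}F_3^{(2)}F_4^{(2)}F_2^{(3)}F_1F_3F_4F_2\\
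&-\sum_{x,y,z\in\{0,1\}}F_2^{(2)}F_1^{(2+x)}F_3^{(2+y)}F_4^{(2+z)}F_2^{(4)}F_1^{(1-x)}F_3^{(1-y)}F_4^{(1-z)}\\
&-F_2^{(3)}F_1^{(3)}F_3^{(3)}F_4^{(3)}F_2^{(3)} .
\end{align*}

\section{Finite descriptions of the canonical basis}

We now allow $\mathfrak g$ to be any simple Lie algebra. To make precise the idea of a finite list of closed formulae, we use holonomic functions \cite{Z,GaL}.

A function $K:\Z^r\to\Q$ is {\em holonomic} if the functions
$$x\mapsto x^\alpha K(x+\beta),\qquad\alpha\in\N^r,\ \beta\in\Z^r,\ |\alpha|+|\beta|\leq m,$$
span a space of dimension $O(m^r)$. A function $K:\Z^r\to\Q(v)$ is {\em $q$-holonomic} if the same is true over $\Q(v)$ with $v^{\alpha\cdot x}$ in place of $x^\alpha$.

Both classes are closed under sums, products, integral affine substitutions, and summation over a group of variables when the sums are finite. Both contain the characteristic functions of rational polyhedra and of congruence classes. The first contains the coefficients of any rational power series, extended by zero \cite{Lip}. The second contains the Gaussian binomial coefficients and the powers of $v$ with quadratic exponent.

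We say that $\B$ has a {\em finite description} if there are a word $(h_1,\ldots,h_M)$, not necessarily reduced, and a $q$-holonomic function $K:\Z^N\times\Z^M\to\Z[v^{\pm1}]$ such that
\begin{equation}\label{finite}
\phi_\bi^{-1}(c)=\sum_{a\in\N^M}K(c,a)\,F_{h_1}^{(a_1)}\cdots F_{h_M}^{(a_M)}\qquad(c\in\N^N),
\end{equation}
the sum being finite for each $c$. Any finite list of multiple sums of products of Gaussian binomial coefficients, signs and such powers of $v$, valid on polyhedral regions, is of this form. The list may use several words, since these are all subwords of one longer word. The reparametrization maps are piecewise linear, so the notion does not depend on $\bi$, and we could use $\psi_\bi$ in place of $\phi_\bi$.

Let $K_0(c,d)$ be the value at $v=1$ of the coefficient of the PBW element with exponent $d$ in $\phi_\bi^{-1}(c)$. We extend it by zero to $\Z^{2N}$. In the notation of \S2,
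$$z^d=\sum_cK_0(c,d)\,p_c .$$

\begin{lemma}\label{special}
If $\B$ has a finite description, then $K_0$ is holonomic.
\end{lemma}

\pf Let $K$ be as in (\ref{finite}). The functions
$$x\mapsto K(x+\beta)\prod_i\Big(\frac{v^{x_i}-1}{v-1}\Big)^{\alpha_i}$$
take values in $\Z[v^{\pm1}]$, and they specialize to $x^\alpha K(x+\beta)|_{v=1}$. A linear relation between them over $\Q(v)$ can be scaled so as to specialize to a nontrivial relation over $\Q$. Hence $K|_{v=1}$ is holonomic.

Let $G(a,d)$ be the pairing, at $v=1$, of $F_{h_1}^{(a_1)}\cdots F_{h_M}^{(a_M)}$ with $z^d$. Let $z_k(t)$ be the value of $z_k$ on the product $\exp(t_1F_{h_1})\cdots\exp(t_MF_{h_M})$. This is a polynomial in $t$, and
$$\sum_{a,d}G(a,d)\,t^as^d=\prod_k\big(1-s_kz_k(t)\big)^{-1}.$$
So $G$ is holonomic. Therefore $K_0(c,d)=\sum_aK(c,a)|_{v=1}\,G(a,d)$, for $c\in\N^N$, is holonomic as well.~$\Box$

\medskip
The ring $\Q[z_1,\ldots,z_N]$ is a cluster algebra, with the frozen variables not inverted. All its cluster monomials are among the $p_c$, in every type \cite{Q1}. Its cluster variables are irreducible polynomials \cite{GLS3}.

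\begin{prop}\label{finitely}
If $K_0$ is holonomic, then there are only finitely many cluster variables.
\end{prop}

\pf We attach a formal change of coordinates to each cluster. We then show that a recurrence for $K_0$ leaves only finitely many possibilities for it.

\smallskip\noindent(a) Let $\nu$ be as in Lemma \ref{nu}. Let $\mathcal K$ be the ring of formal sums $\sum_{c\in\Z^N}\alpha_cz^c$ over $\Q$ which have, for each integer $m$, only finitely many nonzero terms with $\nu(c)\geq m$. It is an integral domain, as we see by considering the components of highest $\nu$-degree.

Let $x_1,\ldots,x_N$ be a cluster, including the frozen variables, and write $x_k=p_{c_k}$. By Lemma \ref{nu},
$$x_1^{m_1}\cdots x_N^{m_N}=p_{m_1c_1+\cdots+m_Nc_N}\qquad(m\in\N^N).$$
These elements are distinct, so the $c_k$ are linearly independent. Each $z_j$ is a quotient of two polynomials in the $x_k$, and comparison of highest components shows that $e_j$ lies in the group generated by the $c_k$. So the $c_k$ form a basis of $\Z^N$.

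Hence there are unique Laurent monomials $\lambda_1,\ldots,\lambda_N$ in the $x_k$ with $\lambda^{c_k}=x_k$ for all $k$. We have $p_c=\lambda^c$ for every $c$ in the monoid $\Lambda$ generated by the $c_k$.

\smallskip\noindent(b) In $\mathcal K$ each $\lambda_j$ is $z_j$ plus terms of lower $\nu$-degree. So $z^c\mapsto\lambda^c$ defines an automorphism $\Psi$ of $\mathcal K$. Write $\Psi^{-1}(z_j)=z_j\mu_j$, where $\mu_j$ is $1$ plus terms of negative $\nu$-degree, and put
$$\mu^d=\mu_1^{d_1}\cdots\mu_N^{d_N}=\sum_e\pi(d,e)\,z^e\qquad(d\in\Z^N).$$
By the binomial theorem, each $\pi(d,e)$ is a polynomial in $d$. For each $m$, the set $E_m$ of those $e$ with $\nu(e)\geq-m$ and $\pi(\cdot,e)\neq0$ is finite. Applying $\Psi$ to $z^d\mu^d$ gives
$$z^d=\sum_e\pi(d,e)\,\lambda^{d+e}.$$

Suppose that $d+E_m\subseteq\Lambda$. Then $z^d-\sum_{e\in E_m}\pi(d,e)p_{d+e}$ is a polynomial all of whose terms have $\nu$-degree less than $\nu(d)-m$. By Lemma \ref{nu} it is a combination of elements $p_c$ with $\nu(c)<\nu(d)-m$. Therefore
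\begin{equation}\label{stable}
K_0(d+e,d)=\pi(d,e)\qquad\text{if }\nu(e)\geq-m\text{ and }d+E_m\subseteq\Lambda .
\end{equation}
For fixed $m$, the condition on $d$ holds on a translate of $\Lambda$.

\smallskip\noindent(c) The function $H(d,e)=K_0(d+e,d)$ on $\Z^{2N}$ is holonomic. Fix $j$, and consider the expressions $d^\alpha H(d+ke_j,e-\beta)$ with $\alpha,\beta\in\N^N$ and $k\in\N$. The number of these with $|\alpha|+k+|\beta|\leq m$ grows like $m^{2N+1}$, while they span a space of dimension $O(m^{2N})$. So there are finitely many polynomials $q_{k,\beta}$, not all zero, such that
\begin{equation}\label{rec}
\sum_{k,\beta}q_{k,\beta}(d)\,H(d+ke_j,e-\beta)=0\qquad\text{for all }d,e\in\Z^N.
\end{equation}
Choose $d_0\in\Z^N$ at which some $q_{k,\beta}$ is nonzero. Neither (\ref{rec}) nor $d_0$ depends on a cluster.

\smallskip\noindent(d) Now take any cluster, and fix $e$. By (\ref{stable}), we may replace $H$ by $\pi$ in (\ref{rec}) for all $d$ in some translate of $\Lambda$. The resulting identity is polynomial in $d$, and a translate of $\Lambda$ is Zariski dense. So the identity holds for all $d$, and in particular for $d_0$. Multiply it by $z^e$, sum over $e$, and divide by $\mu^{d_0}$. We obtain
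$$\sum_k\Big(\sum_\beta q_{k,\beta}(d_0)\,z^\beta\Big)\mu_j^k=0 .$$
Thus $\mu_j$ is a root of a fixed nonzero polynomial over the integral domain $\mathcal K$.

This holds for each $j$. So only finitely many automorphisms $\Psi$ arise as the cluster varies, and hence only finitely many rational functions $\lambda_j=\Psi(z_j)$. Each cluster variable is an irreducible polynomial and a Laurent monomial in some of these functions, so it divides the numerator or the denominator of one of them. Distinct cluster variables are not proportional, since they belong to a basis. Their number is therefore finite.~$\Box$

\medskip
We can now say exactly when a finite description exists.

\begin{theorem}\label{nogo}
For a simple Lie algebra $\mathfrak g$, the following are equivalent.

(i) $\mathfrak g$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.

(ii) The canonical basis has a finite description.

(iii) The transition matrix $K_0$ between the canonical basis and a PBW basis, at $v=1$, is holonomic.
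\end{theorem}

\pf Assume (i). In type $B_2$ a finite description is given in \cite{X2}. In the other four types, order the finitely many cones of Theorem \ref{A4}. For $c\in\N^N$, use the formula (\ref{theta}) belonging to the first cone which contains $\psi_\bi\phi_\bi^{-1}(c)$. The map $\psi_\bi\phi_\bi^{-1}$ is piecewise linear, so the closure properties above show that the coefficients are $q$-holonomic. This proves (ii).

Lemma \ref{special} shows that (ii) implies (iii). If (iii) holds, the cluster algebra $\Q[z_1,\ldots,z_N]$ has finite type by Proposition \ref{finitely}. By \cite[Proposition 2.26]{BFZ}, this happens only in the types listed in (i).~$\Box$

\end{document}
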